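\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eL}{\epsilon_L}
\newcommand{\eR}{\epsilon_R}
\newcommand{\ef}{\epsilon_f}
\newcommand{\la}{\lambda}
\newcommand{\sr}{{\rm sr}}
\newcommand{\fI}{{\rm I}}
\newcommand{\fII}{{\rm II}}
\newcommand{\Id}{\mathbb I}
\newcommand{\End}{{\rm End}}

\title{\bf A direct derivation of the bivector form\\
of dynamical reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Avan, Ragoucy and Rubtsov which puts
the dynamical reflection algebras in Freidel--Maillet bivector form. We show
that each component of the bivector relation is one entry of the matrix
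relation, taken at a translated value of the dynamical variable. The same
translation yields a matrix form for their dynamical trace reflection algebra.
\end{abstract}

\section{Introduction}

Reflection algebras go back to the work of Cherednik \cite{Che} and Sklyanin
\cite{Skl} on integrable boundaries. Freidel and Maillet \cite{FM} placed them
among the quadratic algebras $A_{12}K_1B_{12}K_2=K_2C_{12}K_1D_{12}$. They also
observed that, if $K$ is regarded as a \textit{bivector} instead of a matrix,
all four structure matrices can be brought to the left of the generators.

Three \textit{dynamical} versions of these algebras were subsequently found.
They come from face models with a boundary \cite{BPO}, from the
Ruijsenaars--Schneider model \cite{ACF,NAR}, and from a dynamical analogue of
twisted Yangians \cite{AR}. In all three the matrices depend on a variable
$\la$, which is shifted by the weights of the auxiliary spaces.

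The two subjects were brought together by Avan, Ragoucy and Rubtsov \cite{ARR}.
Their aim was to quantize, and then to deform, the quadratic trace brackets
\cite{ORS} induced by the double Poisson brackets of Van den Bergh \cite{VdB}.
The deformation is modelled on their Theorem 6.5, which gives the bivector form
of the dynamical reflection algebras. This is the theorem we reprove.

The proof in \cite{ARR}, the only one known to us, writes the shifts as
difference operators. These are moved through the structure matrices by four
cross-shift relations, which leads to an intermediate equation where $C$ and $D$
are entangled. The two matrices are then separated with the help of identities
between transpositions, inside shifts and outside shifts, and of a product rule
for zero-weight matrices.

We replace all these steps by one substitution. The entry of the matrix relation
lying in column $(q,s)$ is evaluated at $\la-\eL(w_q+w_s)$, where $w_q,w_s$ are
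the corresponding weights. It then agrees, summand by summand, with a component
of the bivector relation. The ingredients are familiar. Comparison of components
is how the \textit{constant} case is treated in \cite[Proposition 5.3]{ARR}.
Reading zero-weight conditions as constraints on indices is standard, see e.g.\
\cite{NA}. In the language of face models \cite{Fe}, our substitution amounts to
measuring heights from a different face.

The paper is arranged as follows. Section 2 contains the definitions, and
Section 3 the theorem with its complete proof. Section 4 is a complement, in
which the same substitution is applied to the trace algebras of \cite{ARR}.

\section{Dynamical reflection algebras}

\subsection{Exchange relation and weight conditions}

Let $\mathfrak h$ be an abelian Lie algebra and $V$ an $\mathfrak h$-module with
a basis $e_1,\dots,e_N$ of weight vectors. Their weights $w_i\in\mathfrak h^*$
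are arbitrary. We fix $\eL,\eR\in\mathbb C$ and put
\[
L_i=\eL w_i,\qquad R_i=\eR w_i .
\]
The structure matrices $A,B,C,D$ are functions of $\la\in\mathfrak h^*$,
possibly meromorphic, with values in $\End(V\otimes V)$. The entries of the
$N\times N$ matrix $K(\la)$ lie in an associative $\mathbb C$-algebra
$\mathcal A$, and may be free generators. Upper indices label rows:
\[
K=\sum K^j_n\,e_{jn},\qquad M_{12}=\sum M^{ik}_{jl}\,e_{ij}\otimes e_{kl}.
\]
If $M$ does not act on the space $a$, then $M(\la+\epsilon h_a)$ is the operator
which is diagonal in that space and equals $M(\la+\epsilon w_i)$ on its basis
vector $e_i$.

\begin{defi}[\cite{AR,ARR}]
The dynamical reflection algebra is given by the relation
\begin{equation}\label{mat}
\begin{split}
&A_{12}(\la)\,K_1(\la-\eR h_2)\,B_{12}(\la)\,K_2(\la+\eL h_1)\\
&\qquad=K_2(\la-\eR h_1)\,C_{12}(\la)\,K_1(\la+\eL h_2)\,D_{12}(\la),
\end{split}
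\end{equation}
imposed identically in $\la$. The structure matrices satisfy the zero-weight
conditions
\begin{gather*}
\eR[h_1+h_2,A_{12}]=\eL[h_1+h_2,D_{12}]=0,\\
[\eL h_1-\eR h_2,B_{12}]=[\eR h_1-\eL h_2,C_{12}]=0.
\end{gather*}
\end{defi}

The three algebras of the Introduction have $\eR=-1$ and $\eL=1,0,-1$.

A matrix commuting with diagonal operators only connects basis vectors on which
they have equal eigenvalues. The conditions on $B,C,D$ therefore read
\begin{align}
B^{nl}_{qp}\neq0\quad&\Longrightarrow\quad L_q+R_l=L_n+R_p,\label{wB}\\
C^{iv}_{ju}\neq0\quad&\Longrightarrow\quad R_i+L_u=R_j+L_v,\label{wC}\\
D^{nu}_{qs}\neq0\quad&\Longrightarrow\quad L_q+L_s=L_n+L_u.\label{wD}
\end{align}

\subsection{Row shifts and bivectors}

We use four copies of $V$, labelled $1,1',2,2'$, and write $t_a$ for the
transposition in the space $a$.

\begin{defi}\label{shift}
The row shift $M^{\sr_a}$ is obtained by replacing $\la$ with $\la-L_i$ in each
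entry of $M$ whose row index in the space $a$ is $i$. The bivector associated
with $K$ is
\[
\bar K_{aa'}(\la)=\sum_{j,n}K^j_n(\la-L_n)\;e_j\otimes e_n,\qquad a=1,2 .
\]
\end{defi}

In \cite{ARR} this row shift carries the label $\sr_a(\eL)$, and $\bar K$ is not
given by a formula. Definition \ref{shift} follows Criteria 3 and 4 of that
paper, which describe the shifts in its theorem and assign them the weight
$-\eL$. The opposite sign would make the theorem false, see Remark \ref{sign}.

\section{Freidel--Maillet formulation}

\begin{thm}[{\cite[Theorem 6.5]{ARR}}]\label{main}
For all $\eL,\eR$, the relation \eqref{mat} is equivalent to
\begin{equation}\label{biv}
\begin{split}
&A_{12}\big(\la-\eL(h_{1'}+h_{2'})\big)\,
 \big(B^{t_{1'}}_{1'2}(\la-\eL h_{2'})\big)^{\sr_{1'}}\\
&\hspace{3cm}\times\bar K_{11'}(\la-\eR h_2-\eL h_{2'})\,\bar K_{22'}(\la)\\[1ex]
&=\big(D^{t_{1'}t_{2'}}_{1'2'}(\la)\big)^{\sr_{1'}\sr_{2'}}\,
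 \big(C^{t_{2'}}_{12'}(\la-\eL h_{1'})\big)^{\sr_{2'}}\\
&\hspace{3cm}\times\bar K_{22'}(\la-\eR h_1-\eL h_{1'})\,\bar K_{11'}(\la).
\end{split}
\end{equation}
\end{thm}

To prove this, fix $i,k,q,s$ and set
\begin{equation}\label{mu}
\mu=\la-L_q-L_s .
\end{equation}
The entry of \eqref{mat} in row $(i,k)$ and column $(q,s)$, evaluated at $\mu$, is
\begin{equation}\label{matc}
\begin{split}
&\sum_{j,l,n,p}A^{ik}_{jl}(\mu)\,B^{nl}_{qp}(\mu)\;
   K^j_n(\mu-R_l)\,K^p_s(\mu+L_q)\\
={}&\sum_{j,n,u,v}D^{nu}_{qs}(\mu)\,C^{iv}_{ju}(\mu)\;
   K^k_v(\mu-R_i)\,K^j_n(\mu+L_u),
\end{split}
\end{equation}
where the scalar factors have been written first. By Definition \ref{shift}, the
component of \eqref{biv} along $e_i\otimes e_q\otimes e_k\otimes e_s$ is, factor
by factor,
\begin{equation}\label{bivc}
\begin{split}
&\sum_{j,l,n,p}A^{ik}_{jl}(\mu)\,B^{nl}_{qp}(\mu)\;
   K^j_n(\la-R_p-L_s-L_n)\,K^p_s(\la-L_s)\\
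={}&\sum_{j,n,u,v}D^{nu}_{qs}(\mu)\,C^{iv}_{ju}(\la-L_n-L_u)\;
   K^k_v(\la-R_j-L_n-L_v)\,K^j_n(\la-L_n).
\end{split}
\end{equation}
Discard the summands containing an identically zero entry of $B$, $C$ or $D$.
In the others, the arguments in \eqref{matc} and \eqref{bivc} agree. On the
left-hand sides,
\begin{align*}
\mu+L_q&=\la-L_s &&\text{by \eqref{mu}},\\
\mu-R_l&=\la-R_p-L_s-L_n &&\text{by \eqref{wB}}.
\end{align*}
On the right-hand sides \eqref{wD} gives $\mu=\la-L_n-L_u$, and hence
\begin{align*}
\mu+L_u&=\la-L_n,\\
\mu-R_i&=\la-R_j-L_n-L_v &&\text{by \eqref{wC}}.
\end{align*}
Thus \eqref{matc} and \eqref{bivc} are the same equation. For each $(i,k,q,s)$
the translation $\la\mapsto\mu$ is a bijection of $\mathfrak h^*$, so
\eqref{mat} and \eqref{biv} impose the same set of relations. \qed

\begin{remark}
The proof needs no Yang--Baxter equation, no invertibility and no weight
condition on $A$. It never identifies $K_1$ with $K_2$, so it applies unchanged
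when the spaces $1$ and $2$ carry spectral parameters.
\end{remark}

\begin{remark}\label{sign}
Take $A=D=f(\la)\Id$ with $f$ a scalar function, $B=C=\Id$ and $K=\Id$. Then
\eqref{mat} and the weight conditions hold. If the row shifts were by $+L_i$,
the component of \eqref{biv} along $e_q^{\otimes4}$ would read
$f(\la-2L_q)=f(\la+2L_q)$. This fails for any linear $f$ with $f(L_q)\neq0$.
\end{remark}

\section{Trace reflection algebras}

\subsection{Matrix form of the dynamical trace algebra}

In a trace algebra, $V$ is called the color space, and each $K^j_n$ is a column
vector $(K^{j,\alpha}_n)_\alpha$ in a flavor space $F=\mathbb C^m$. Each
$M^{ik}_{jl}$, for $M=A,B,C,D$, acts on two copies $F_\fI\otimes F_\fII$, with
entries $M^{ik,\alpha\gamma}_{jl,\beta\delta}$. We take for $\mathfrak h$ the
direct sum of the color and flavor Cartan algebras, and denote by $\phi_\alpha$
the weights of $F$. The color conditions \eqref{wB}--\eqref{wD} are kept.

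The dynamical trace algebra proposed in \cite[Section 6.2]{ARR} depends on a
third constant $\ef$. It is defined by \eqref{biv} with two modifications:
\begin{itemize}
\item $B,C,D$ are replaced by $B^{t_\fI}$, $C^{t_\fII}$, $D^{t_\fI t_\fII}$;
\item the argument of the first $\bar K$ receives the extra term $-\ef h_\fII$
on the left-hand side, and $-\ef h_\fI$ on the right-hand side.
\end{itemize}
The conclusion of \cite{ARR} raises the problem of rewriting this relation in
terms of $K$ matrices.

\begin{prop}\label{flav}
The relation defining the dynamical trace algebra is equivalent to
\begin{equation}\label{fmat}
\begin{split}
&A_{12}\,\Big(K_1^{t_\fI}(\la-\eR h_2-\ef h_\fII)\,B_{12}^{t_\fII}
   \Big)^{t_\fI t_\fII}K_2(\la+\eL h_1)\\
&=\Big(\Big[\big(K_2^{t_\fII}(\la-\eR h_1-\ef h_\fI)\,C_{12}^{t_\fI}\big)^{t_\fI}
   K_1(\la+\eL h_2)\Big]^{t_\fI}D_{12}\Big)^{t_\fI t_\fII}.
\end{split}
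\end{equation}
Here $A,B,C,D$ are evaluated at $\la$. The transpositions act on flavor indices
and do not reorder products in $\mathcal A$.
\end{prop}

Indeed, take the entry of \eqref{fmat} with color indices as in \eqref{matc} and
flavor indices $(\sigma,\tau)$. At the point \eqref{mu} it reads
\begin{equation}\label{fc}
\begin{split}
&\sum A^{ik,\sigma\tau}_{jl,\beta\gamma}(\mu)\,
      B^{nl,\alpha\gamma}_{qp,\beta\delta}(\mu)\;
      K^{j,\alpha}_n(\mu-R_l-\ef\phi_\delta)\,K^{p,\delta}_s(\mu+L_q)\\
={}&\sum D^{nu,\alpha\delta}_{qs,\sigma\tau}(\mu)\,
      C^{iv,\alpha\gamma}_{ju,\beta\delta}(\mu)\;
      K^{k,\gamma}_v(\mu-R_i-\ef\phi_\beta)\,K^{j,\beta}_n(\mu+L_u).
\end{split}
\end{equation}
The two modifications above insert into \eqref{bivc} exactly these flavor
indices, and the same terms $-\ef\phi_\delta$ and $-\ef\phi_\beta$. The remaining
parts of the arguments were shown to agree in Section 3. \qed

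\begin{remark}
A variant is also considered in \cite{ARR}, where the entries of $B,C,D,\bar K$
are further shifted according to their own flavor indices. Such a shift does not
change which entries vanish identically. Proposition \ref{flav} therefore covers
this variant, with $B,C,D,K$ replaced by the shifted matrices.
\end{remark}

\subsection{Constant case and quasi-classical limit}

When nothing depends on $\la$, equation \eqref{fc} is the component form of the
quantum trace reflection algebra
\[
A_{12}\,(K_1^{t_\fI}B_{12})^{t_\fI}K_2
=\big(K_2^{t_\fII}(C_{12}K_1)^{t_\fI}D_{12}\big)^{t_\fI t_\fII}.
\]
Proposition \ref{flav} then gives the bivector form of
\cite[Proposition 5.3]{ARR}.

The trace brackets can be read off from the same formula. Let $P$ be the flip of
$V\otimes V$, and let $r,a\in\End(F\otimes F)$ be the structure tensors of a
quadratic trace bracket. Choose, modulo $\hbar^2$,
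\begin{gather*}
A=\Id-\hbar\,P\otimes r_{\fI,\fII},\qquad D=\Id,\\
B^{t_\fI}=\Id+\hbar\,P\otimes a_{\fII,\fI},\qquad
C^{t_\fII}=\Id+\hbar\,P\otimes a_{\fI,\fII}.
\end{gather*}
With summation over $p,\alpha,\beta$, equation \eqref{fc} becomes
\begin{multline*}
[K^{i,\sigma}_q,K^{k,\tau}_s]=\hbar\Big(
 r^{\sigma\tau}_{\alpha\beta}\,K^{k,\alpha}_qK^{i,\beta}_s
 +\delta^i_s\,a^{\sigma\tau}_{\alpha\beta}\,K^{k,\beta}_pK^{p,\alpha}_q\\
 -\delta^k_q\,a^{\tau\sigma}_{\alpha\beta}\,K^{i,\beta}_pK^{p,\alpha}_s\Big)
 +O(\hbar^2).
\end{multline*}
In commuting variables, the coefficient of $\hbar$ is the quadratic trace
bracket of \cite{ORS}. As in \cite[Section 5.1]{ARR}, this is a statement at
first order in $\hbar$, and no flatness is asserted. Our choice of matrices
differs from the one made there, notably by placing the whole $r$-term in $A$.

\section{Conclusion}

The matrix and bivector forms of a dynamical reflection algebra consist of the
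same equations, indexed by different values of the dynamical variable. This
accounts for a feature singled out in \cite{ARR}: all four structure matrices are
shifted along both primed spaces because all four are evaluated at the single
point \eqref{mu}.

With flavor, both proposed dynamical trace algebras have a matrix form, so the
existence of such a form does not select one of them. Their consistency
conditions of Yang--Baxter type have not been examined here. The quantization of
double Poisson brackets themselves is a different problem, for which we refer to
Safonkin \cite{Saf}.

\end{document}
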